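\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\X{\mathcal{X}}
\newcommand\E{\mathcal{E}}
\newcommand\tn{\otimes}
\newcommand\op{\mathrm{op}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Col{Col}
\DeclareMathOperator*\colim{colim}

\title{Finite Limits Force Subtraction in a Compact Closed Category,\\
but Not in a Compact Closed $\infty$-Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
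A compact closed category with finite limits is additive, and one with countable limits is trivial. The semirings of scalars that occur in the presence of finite limits are exactly the integrally closed Rickart rings. Compact closed $\infty$-categories behave differently: the spans in an $\infty$-topos admit all small limits and colimits, and this property characterises $\infty$-topoi among presentable $\infty$-categories.
\end{abstract}

\section{Introduction}

Houston \cite{Houston} showed that finite products in a compact closed category are biproducts. So the addition of morphisms used in categorical quantum mechanics \cite{AC} is present as soon as there are products. What do the remaining limits bring with them? The familiar examples suggest an answer. Finite-dimensional vector spaces have both equalisers and subtraction, while relations and completely positive maps \cite{Selinger} have neither. We prove that \emph{every compact closed category with finite limits has subtraction} (Theorem~\ref{main}). Symmetry is not needed, and it is enough to replace products by finite limits in Houston's hypotheses:

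\medskip\noindent\textbf{Proposition~\ref{prop}.}
\emph{A monoidal category with finite limits and finite colimits is additive, provided that each functor $A\tn-$ preserves finite limits and each functor $-\tn A$ preserves finite colimits.}

\medskip
It follows that no non-trivial compact closed category is complete (Corollary~\ref{countable}). We also determine exactly which semirings of scalars are compatible with finite limits (Theorem~\ref{scalars}).

The idea is that $-1$ is the trace of a half-turn. Let $Q$ be the universal object with four points $q_1,\dots,q_4: I\to Q$ such that
\[ q_1+q_2=q_3+q_4. \]
One may picture $Q$ as the cone over a square. The half-turn $\theta$ of the square exchanges $q_1$ with $q_2$ and $q_3$ with $q_4$, so it is defined without subtraction. On the real vector space spanned by the cone it has eigenvalues $1,-1,-1$, and hence trace $-1$. In a compact closed category $\theta$ also has a trace. An identity between $\theta$ and four maps of rank one (Lemma~\ref{identity}) forces this trace to be an additive inverse of $1$.

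The same question arises for $\infty$-categories. Campion \cite{Campion} split symmetric monoidal $\infty$-categories with duals and finite colimits into three factors, two of which are additive. Theorem~\ref{main} says that the third factor vanishes for ordinary categories. It does not vanish in general, for we prove (Theorem~\ref{spans}) that \emph{a presentable $\infty$-category is an $\infty$-topos if and only if its $\infty$-category of spans has all small limits}. In particular, spans of spaces form a complete and cocomplete compact closed $\infty$-category that is not additive.

Garner and Sch\"appi \cite{GS} weakened Houston's hypotheses while keeping his conclusion. Subtraction has been derived from limits in dagger categories, using further axioms that relate the limits to the dagger \cite{Heunen,HK}; see also \cite{Vicary}. For spans, the known results concern special diagrams: products \cite{CHLL}, diagrams indexed by spaces \cite{Harpaz}, and van Kampen colimits of the underlying category \cite{HS}. The closest precedent we know for limits of arbitrary spans is the theorem of Barkan and Steinebrunner \cite{BS} that free $E_\infty$-monoids are closed under finite limits.

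After some background, \S\ref{s-main} proves the main result and \S\ref{s-scalars} treats the scalars. Both use only elementary category theory and commutative algebra. Higher categories first appear in \S\ref{s-spans}.

\section{Background}

A category with finite biproducts is \emph{semi-additive}: its homsets are commutative monoids and composition is additive in each variable. It is \emph{additive} if these monoids are groups. A functor between categories with finite biproducts preserves sums of morphisms if it preserves finite products or finite coproducts. We call a category \emph{trivial} if it is equivalent to the terminal category.

We use Houston's result in the following form \cite[Proposition~2]{Houston}. Suppose that a monoidal category has finite products and coproducts, that each $A\tn-$ preserves finite products, and that each $-\tn A$ preserves finite coproducts. Then it has finite biproducts. The tensor is then additive in each variable. By the coherence theorem we may treat monoidal structures as strict.

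A \emph{compact closed} category \cite{KL} is a symmetric monoidal category $(\C,\tn,I)$ in which every object has a dual. Duality gives an equivalence $\C\simeq\C^\op$. Tensoring with an object has adjoints on both sides, so it preserves all limits and colimits that exist.

The \emph{scalars} of $\C$ are the maps $I\to I$. They commute with one another and act on every homset, compatibly with composition. If $\C$ has finite products, they form a commutative semiring. Every endomorphism $f$ has a scalar \emph{trace}, and
\[
\tr(f+g)=\tr f+\tr g,\qquad \tr(s\cdot f)=s\tr f,\qquad
\tr(hk)=\tr(kh),\qquad \tr s=s
\]
for scalars $s$ and maps $h:A\to B$, $k:B\to A$. We put $\dim A=\tr(1_A)$. These rules give $\dim(A\oplus B)=\dim A+\dim B$.

\section{Main Result}\label{s-main}

\begin{theorem}\label{main}
A compact closed category that has finite limits, or finite colimits, is additive.
\end{theorem}

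\noindent The theorem is a special case of the next statement.

\begin{propn}\label{prop}
A monoidal category with finite limits and finite colimits is additive, provided that each functor $A\tn-$ preserves finite limits and each functor $-\tn A$ preserves finite colimits.
\end{propn}

Fix such a category $\C$. By Houston's result it has finite biproducts, and $\tn$ is additive in each variable.

\begin{definition}
A quadruple $(x_1,x_2,x_3,x_4)$ of parallel maps is \emph{balanced} if $x_1+x_2=x_3+x_4$. Writing $i_j$ and $\pi_j$ for the injections and projections of $I^4$, let $Q$ be the coequaliser of
\[ i_1+i_2,\ i_3+i_4: I\to I^4, \]
and let $P$ be the equaliser of
\[ \pi_1+\pi_2,\ \pi_3+\pi_4: I^4\to I. \]
\end{definition}

Thus $Q$ has a balanced quadruple $q_j:I\to Q$, and every balanced quadruple of maps $I\to Y$ has the form $(fq_j)$ for a unique $f:Q\to Y$. Dually, $P$ has a universal balanced quadruple $p_j:P\to I$.

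\begin{lemma}\label{unit}
There are maps $\eta:I\to Q\tn P$ and $\varepsilon:Q\tn P\to I$ such that, for all $j$,
\[ (Q\tn p_j)\,\eta=q_j \qquad\text{and}\qquad \varepsilon\,(q_j\tn P)=p_j. \]
\end{lemma}
\begin{proof}
The functor $Q\tn-$ preserves biproducts, sums and equalisers. So the maps $Q\tn p_j:Q\tn P\to Q$ form a universal balanced quadruple of maps into $Q$. The balanced quadruple $(q_j)$ therefore induces $\eta$. Dually, the maps $q_j\tn P:P\to Q\tn P$ form a universal balanced quadruple of maps out of $P$, and $(p_j)$ induces $\varepsilon$.
\end{proof}

\begin{definition}
For $f:Q\to Q$, let $\tau(f)=\varepsilon\,(f\tn P)\,\eta:I\to I$.
\end{definition}

\begin{lemma}\label{rankone}
The function $\tau$ preserves sums, and $\tau(q_j\phi)=\phi q_j$ for every $\phi:Q\to I$.
\end{lemma}
\begin{proof}
Composition and $-\tn P$ both preserve sums. For the second claim, Lemma~\ref{unit} and the functoriality of $\tn$ give
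\[
\tau(q_j\phi)=\varepsilon\,(q_j\tn P)(\phi\tn P)\,\eta
=p_j\,(\phi\tn P)\,\eta
=\phi\,(Q\tn p_j)\,\eta=\phi q_j.\qedhere
\]
\end{proof}

\begin{definition}
Let $\theta:Q\to Q$ be induced by the balanced quadruple $(q_2,q_1,q_4,q_3)$. Let $\alpha,\beta,\gamma:Q\to I$ be induced by the balanced quadruples of scalars
\[ (1,0,1,0),\qquad (1,0,0,1),\qquad (0,1,1,0), \]
respectively.
\end{definition}

\begin{lemma}\label{identity}
$\theta+q_1\alpha=q_4\alpha+q_3\beta+q_1\gamma$.
\end{lemma}
\begin{proof}
A map out of $Q$ is determined by its composites with the $q_j$. For the two sides these composites are as follows.
\[
\begin{array}{c|cccc}
 & q_1 & q_2 & q_3 & q_4\\ \hline
\theta+q_1\alpha & q_2+q_1 & q_1 & q_4+q_1 & q_3\\
q_4\alpha+q_3\beta+q_1\gamma & q_4+q_3 & q_1 & q_4+q_1 & q_3
\end{array}
\]
The entries in the first column agree because $(q_j)$ is balanced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
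Apply $\tau$ to Lemma~\ref{identity}. By Lemma~\ref{rankone},
\[ \tau(\theta)+\alpha q_1=\alpha q_4+\beta q_3+\gamma q_1, \]
which says that $\tau(\theta)+1=0$. Hence, for any morphism $f$,
\[ f\tn\tau(\theta)+f=f\tn(\tau(\theta)+1)=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\C\simeq\C^\op$, finite limits exist exactly when finite colimits do. The tensor preserves both in each variable, so Proposition~\ref{prop} applies.
\end{proof}

The last proof works equally well in any monoidal category whose objects have left and right duals. In the compact closed case, the Eilenberg swindle now rules out infinite limits.

\begin{cor}\label{countable}
A compact closed category with countable limits, or countable colimits, is trivial.
\end{cor}
\begin{proof}
By self-duality we may assume countable limits. The product $W$ of countably infinitely many copies of $I$ satisfies $W\cong I\oplus W$. Therefore $\dim W=1+\dim W$. The scalars form a ring by Theorem~\ref{main}, so $1=0$. Thus every identity map is zero, and every object is a zero object.
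\end{proof}

\section{The Scalars}\label{s-scalars}

Finite products place no restriction on the scalars, since the matrices over any commutative semiring form a compact closed category with biproducts. Finite limits impose two restrictions besides subtraction.

A commutative ring is \emph{Rickart} if the annihilator of each element is generated by an idempotent. We call it \emph{integrally closed} if it is so in its total ring of fractions. For example, $\mathbb Z$ has both properties, $\mathbb Z/4$ is not Rickart, and $\mathbb Q[t^2,t^3]$ is not integrally closed.

\begin{theorem}\label{scalars}
A commutative semiring is isomorphic to the semiring of scalars of a compact closed category with finite limits if and only if it is an integrally closed Rickart ring.
\end{theorem}

For the first two steps, let $R$ be the scalars of such a category. By Theorem~\ref{main}, $R$ is a ring and the category has cokernels.

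\begin{proof}[Proof that $R$ is Rickart]
Given $x\in R$, let $c:I\to C$ be its cokernel, and put $e=\dim C$. We have $x\cdot c=cx=0$ and $c$ is epic. So $x\cdot1_C=0$, and taking traces gives $xe=0$.

Suppose that $yx=0$. Then $y=y'c$ for some $y':C\to I$. Now
\[ (y\cdot1_C)\,c=cy=cy'c, \]
so $y\cdot1_C=cy'$. Taking traces gives $ye=y'c=y$. The case $y=e$ shows that $e$ is idempotent, and the general case shows that it generates the annihilator of $x$.
\end{proof}

\begin{proof}[Proof that $R$ is integrally closed]
Let $b\in R$ be a non-zero-divisor, and suppose that $a/b$ is a root of $t^n+\sum_{j<n}r_jt^j$, where $n\ge1$ and $r_j\in R$. Then
\begin{equation}\label{integral}
a^n+\sum_{j<n}r_ja^jb^{n-j}=0.
\end{equation}
Denote the injections of $I^n$ by $m_0,\dots,m_{n-1}$. Let $T:I^n\to I^n$ be the companion matrix:
\[ Tm_j=m_{j+1}\quad(j<n-1),\qquad Tm_{n-1}=-\sum_{j<n}r_j\cdot m_j. \]
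Let $c:I^n\to C$ be the cokernel of $b\cdot T-a\cdot1$. As $T$ commutes with this map, it induces an endomorphism $\bar T$ of $C$, and
\[ b\cdot\bar T=a\cdot1_C. \]
Hence $b\tr\bar T=a\dim C$. It suffices to show that $\dim C=1$, for then $a/b=\tr\bar T\in R$.

Consider the map $I^n\to I$ whose composite with $m_j$ is $a^jb^{n-1-j}$. It kills $(b\cdot T-a\cdot1)m_j$ for every $j$: this is immediate for $j<n-1$, and is \eqref{integral} for $j=n-1$. So it induces a map $\phi:C\to I$. Put $m=cm_0$. Then $\phi m=b^{n-1}$, and
\[
m\phi\,cm_j=a^jb^{n-1-j}\cdot m=b^{n-1}\cdot\bar T^jm=b^{n-1}\cdot cm_j
\]
for every $j$. Thus $m\phi=b^{n-1}\cdot1_C$. Taking traces gives $b^{n-1}=b^{n-1}\dim C$, and we may cancel $b^{n-1}$.
\end{proof}

\begin{proof}[Proof that every integrally closed Rickart ring occurs]
Let $R$ be such a ring, with total ring of fractions $K$. Suppose that the idempotent $e$ generates the annihilator of $x\in R$. If $y(x+e)=0$, multiplying by $e$ gives $ye=0$; then $yx=0$, so $y=ye=0$. Thus $x+e$ is a non-zero-divisor. Since $x=(x+e)(1-e)$, every element of $K$ is a unit times an idempotent, so $K$ is von Neumann regular. In particular its prime ideals are maximal, and the kernel and image of a map between finitely generated projective $K$-modules are direct summands.

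By a \emph{place} we mean a pair $v=(\p,O)$, where $\p$ is a prime ideal of $K$ and $O$ is a valuation ring of the field $K/\p$ containing the image of $R$. Define a category as follows. An object is a finitely generated projective $K$-module $V$ together with, for each place $v$, a finitely generated $O$-submodule $L_v$ that spans $V/\p V$ over $K/\p$. A morphism is a $K$-linear map whose reductions preserve these submodules.

Finitely generated torsion-free modules over a valuation ring are free. So $L_v$ has an $O$-basis that is also a basis of $V/\p V$. The usual direct sums, tensor products and duals of the $V$ and the $L_v$ therefore make this an additive compact closed category. Its unit is $K$, with $L_v=O$ at each place.

Let $f$ be a morphism with domain $(V,(L_v))$, and let $N$ be its kernel as a $K$-linear map. Then $N$ is a summand of $V$. Put $L'_v=L_v\cap(N/\p N)$. The quotient $L_v/L'_v$ is finitely generated and torsion-free, hence free, so $L'_v$ is finitely generated. It also spans $N/\p N$. Thus $(N,(L'_v))$ is an object, and it is a kernel of $f$. So the category has finite limits.

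A scalar is an element $x\in K$ whose reduction lies in $O$ at every place. Every element of $R$ qualifies. Conversely, let $x$ be a scalar. The integral closure of a subring in a field is the intersection of the valuation rings containing it \cite[Corollary~5.22]{AM}. So the multiplicatively closed set
\[ \{g(x): g\in R[t]\text{ monic}\} \]
meets every prime ideal of $K$, and must contain $0$. Hence $x$ is integral over $R$, and $x\in R$.
\end{proof}

\section{Spans}\label{s-spans}

We follow the terminology of \cite{HTT}. A symmetric monoidal $\infty$-category is called compact closed, or additive, when its homotopy category is.

Let $\X$ be an $\infty$-category with finite limits. The $\infty$-category $\Span(\X)$ has the objects of $\X$, and its morphisms are spans $A\leftarrow S\to B$, composed by pullback \cite{Barwick,Haugseng}. It is equivalent to its opposite, and the cartesian product of $\X$ makes it compact closed. Its mapping spaces may be large.

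\begin{theorem}\label{spans}
Let $\X$ be a presentable $\infty$-category. Then $\Span(\X)$ has all small limits, or equivalently all small colimits, if and only if $\X$ is an $\infty$-topos. If $\X$ is a non-trivial $\infty$-topos, then $\Span(\X)$ is not additive.
\end{theorem}

We recall the facts that the proof needs. An unadorned $\Map$ denotes a mapping space of $\Span(\X)$.

\begin{enumerate}
\item[(S1)] $\Span(\X)$ underlies an $(\infty,2)$-category with hom-$\infty$-categories $\X_{/A\times B}$ \cite{Haugseng}. So $\Map(A,B)$ is the core $(\X_{/A\times B})^\simeq$. Taking homs out of the terminal object $1$ of $\X$ gives a functor $A\mapsto\X_{/A}$ on $\Span(\X)$, whose core is $\Map(1,-)$. A span acts by pullback along its left leg, followed by composition with its right leg.

\item[(S2)] A map $A\to B$ in $\X$ gives a \emph{forward} span $A=A\to B$ and a \emph{backward} span $B\leftarrow A=A$. These define functors from $\X$ and $\X^\op$ to $\Span(\X)$. The forward spans make up a union of components $\Map_\X(A,B)\subseteq\Map(A,B)$. On forward spans in $B$ and backward spans in $A$, the functoriality of $\Map(B,A)=(\X_{/B\times A})^\simeq$ is by pullback.

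\item[(T1)] In an $\infty$-topos, colimits are universal, that is, stable under pullback. They also satisfy descent: $\X_{/\colim A_j}\simeq\lim\X_{/A_j}$ \cite[Theorems~6.1.0.6 and~6.1.3.9]{HTT}.

\item[(T2)] A presentable $\infty$-category is an $\infty$-topos if its colimits are universal, its coproducts are disjoint, and its groupoid objects are effective \cite[Theorem~6.1.0.6]{HTT}.
\end{enumerate}

Every span is a backward span followed by a forward one. We use this factorisation system (see \cite{HHLN}) in the following form.

\begin{lemma}\label{apex}
The functor $\X^\op\to\Span(\X)_{1/}$ given by $W\mapsto(1\leftarrow W=W)$ has a right adjoint. This \emph{apex functor} sends $1\leftarrow Y\to A$ to $Y$, and the counit at that object is the forward span of $Y\to A$.
\end{lemma}
\begin{proof}
Precomposition with $1\leftarrow W=W$ is the forgetful map
\[ (\X_{/W\times A})^\simeq\to(\X_{/A})^\simeq. \]
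Its fibre over $Y\to A$ is the mapping space in the coslice that we must compute. This fibre is $\Map_\X(Y,W)=\Map_{\X^\op}(W,Y)$. A map $Y\to W$ corresponds to the span $W\leftarrow Y\to A$, which is its backward span followed by the forward span of $Y\to A$. This is the universal property of a counit.
\end{proof}

The apex functor takes the morphism given by a span $A\leftarrow S\to A'$ to the projection $Y\times_AS\to Y$. In particular it inverts forward spans.

The next lemma replaces an arbitrary diagram of spans by a diagram of backward spans with the same cones. For $T:J\to\X^\op$, we write $T^\flat$ for the resulting diagram in $\Span(\X)$.

\begin{lemma}\label{replace}
Let $\X$ be presentable with universal colimits, and let $D:J\to\Span(\X)$ be a small diagram. There are a diagram $T:J\to\X^\op$ and a transformation $u:T^\flat\Rightarrow D$ which, for every $B$, induces an equivalence
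\[ \lim_j\Map(B,T_j)\to\lim_j\Map(B,D_j). \]
\end{lemma}
\begin{proof}
Let $\E=\lim_j\X_{/D_j}$, formed using (S1). The slices are presentable, and the transition functors preserve colimits because colimits are universal. So $\E$ is presentable \cite[Proposition~5.5.3.13]{HTT}, and has a terminal object $t$.

The core of $\E$ is $\lim_j\Map(1,D_j)$. Thus $t$ is a cone from $1$ to $D$, or equivalently a lift of $D$ to $\Span(\X)_{1/}$. Let $T$ be the composite of this lift with the apex functor. The counit of Lemma~\ref{apex} gives $u:T^\flat\Rightarrow D$. Its components are forward spans $T_j\to D_j$, and it carries the cone $t'=(1\leftarrow T_j=T_j)_j$ to $t$.

First take $B=1$. Put $\E'=\lim_j\X_{/T_j}$, and let $U:\E'\to\E$ be induced by $u$. Each functor $\X_{/T_j}\to\X_{/D_j}$ is a right fibration. A functor $\mathcal A\to\mathcal B$ is equivalent to a right fibration exactly when the map
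\[
\Fun(\Delta^1,\mathcal A)\to\Fun(\Delta^1,\mathcal B)\times_{\mathcal B}\mathcal A,
\]
defined by evaluation at the target, is an equivalence. This condition is stable under limits, so $U$ satisfies it. Taking fibres over $t'$ gives $\E'_{/t'}\simeq\E_{/t}$. Now $t'$ is terminal in $\E'$, since each of its components is terminal, and $t$ is terminal in $\E$. So $U$ is an equivalence. Passing to cores settles this case.

For general $B$, precomposition with $1\leftarrow B=B$ gives squares
\[
\begin{array}{ccc}
\Map(B,T_j)&\longrightarrow&\Map(B,D_j)\\
\downarrow&&\downarrow\\
\Map(1,T_j)&\longrightarrow&\Map(1,D_j),
\end{array}
\]
natural in $j$. Take a point $Y\to T_j$ of the lower left corner. By Lemma~\ref{apex}, the vertical fibres over this point and over its image are both $\Map_\X(Y,B)$. The map between them is an equivalence, because $u_j$ is forward. So each square is a pullback, and so is their limit. The bottom map of the limit square is an equivalence by the case $B=1$, and therefore the top map is one too.
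\end{proof}

\begin{proof}[Proof that $\Span(\X)$ is complete if $\X$ is an $\infty$-topos]
Given $D$, take $T$ as in Lemma~\ref{replace}, and let $L$ be the colimit in $\X$ of $T:J^\op\to\X$. The colimit cocone gives a cone of backward spans from $L$ to $T^\flat$. For each $B$ we have $B\times L\simeq\colim_j(B\times T_j)$. By (T1), (S2) and Lemma~\ref{replace}, the maps
\[
\Map(B,L)=(\X_{/B\times L})^\simeq\to\lim_j(\X_{/B\times T_j})^\simeq\to\lim_j\Map(B,D_j)
\]
are equivalences. So $L$ is a limit of $D$.
\end{proof}

\begin{remark}
In spans of spaces, consider the equaliser of the scalars $1$ and $2$. Here $\E$ consists of spaces $Y$ with an equivalence $Y\simeq\{0,1\}\times Y$. Its terminal object is the set $\{0,1\}^{\mathbb N}$. The equaliser is therefore the coequaliser, in spaces, of the identity and the shift on this discrete set.
\end{remark}

For the converse we examine the limits of diagrams of backward spans.

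\begin{definition}
Let $D:K\to\X$ be a diagram. A \emph{$D$-family over $B$} is a cone from $B$ to $D^\flat:K^\op\to\Span(\X)$. By (S2), this is a diagram $Y:K\to\X$ together with a cartesian transformation $Y\Rightarrow D$ and a cocone $Y\Rightarrow B$. Families can be pulled back along maps $B'\to B$. A family is \emph{colimiting} if its cocone is a colimit cocone, and $\Col_D(B)$ denotes the space of such families.
\end{definition}

\begin{lemma}\label{families}
Suppose that $D^\flat$ has a limit $L$ in $\Span(\X)$. Then colimiting $D$-families are stable under pullback, and $\Col_D\simeq\Map_\X(-,L)$. In particular, $\Col_D$ takes colimits in $\X$ to limits.
\end{lemma}
\begin{proof}
A family $Y$ over $B$ corresponds to a span $\sigma=(B\leftarrow Z\to L)$. Regard $B$ as an object under $1$ by means of $1\leftarrow B=B$. Regard $L$ and the $D_k$ as objects under $1$ by composing with $\sigma$ and the limit cone.

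The limit cone is still a limit cone in $\Span(\X)_{1/}$. The apex functor is a right adjoint with values in $\X^\op$, so it takes this cone to a colimit cocone $Y\Rightarrow Z$ in $\X$. It takes $\sigma$ to the left leg $Z\to B$, and the composite cone to the given cocone $Y\Rightarrow B$. Hence the family is colimiting exactly when $Z\to B$ is an equivalence, that is, when $\sigma$ is forward.

Pulling back a family corresponds to precomposing $\sigma$ with a forward span. The claims now follow from (S2).
\end{proof}

For the next three steps, assume that $\X$ is presentable and that $\Span(\X)$ has all small limits. Then Lemma~\ref{families} applies to every small diagram in $\X$.

\begin{proof}[Proof that colimits in $\X$ are universal]
The identity transformation of a diagram $D$, together with its colimit cocone, is a colimiting $D$-family over $C=\colim D$. Its pullback along any map $B\to C$ is colimiting. This says that $B\simeq\colim_k(B\times_CD_k)$.
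\end{proof}

\begin{proof}[Proof that coproducts in $\X$ are disjoint]
Let $D$ be a pair of objects $(A_1,A_2)$. There are evident colimiting families $(A_1,\emptyset)$ over $A_1$ and $(\emptyset,A_2)$ over $A_2$. By Lemma~\ref{families}, they are the restrictions of a family $(Y_1,Y_2)$ over $A_1+A_2$. The pullbacks of $Y_1$ to $A_1$ and $A_2$ are $A_1$ and $\emptyset$. By universality, $Y_1\simeq A_1+\emptyset\simeq A_1$ over $A_1+A_2$. Hence $A_1\times_{A_1+A_2}A_2\simeq\emptyset$.
\end{proof}

\begin{proof}[Proof that groupoid objects in $\X$ are effective]
Let $G:\Delta^\op\to\X$ be a groupoid object with colimit $C$. We must show that the canonical map $G_1\to G_0\times_CG_0$ is an equivalence \cite[Proposition~6.1.2.11]{HTT}.

Form the bisimplicial object
\[ H_{m,n}=G([m]\star[n])=G_{m+n+1}, \]
with its projections to $G_m$ and $G_n$. For any vertex $i$ of $[m]$, the groupoid condition gives
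\[ H_{m,n}\simeq G_m\times_{G(\{i\})}G(\{i\}\star[n]), \]
and similarly for any vertex of $[n]$. It follows that $H_{m,n}\to G_m\times G_n$ is cartesian in both variables. Thus $H_{\bullet,n}$ is a $G$-family over $G_n$, and these families are coherently compatible under pullback as $n$ varies.

The augmented simplicial objects $H_{\bullet,n}\to G_n$ and $H_{m,\bullet}\to G_m$ have extra degeneracies, so they are colimit diagrams \cite[Lemma~6.1.3.16]{HTT}. In particular we have a point of $\lim_n\Col_G(G_n)$. By Lemma~\ref{families} it comes from a family $Y$ over $C$.

The component $Y_0\to C$ satisfies $Y_0\times_CG_n\simeq H_{0,n}$ over $G_n$, naturally in $n$. So it extends $H_{0,\bullet}\Rightarrow G_\bullet$ to a cartesian transformation of augmented simplicial objects. By universality, the source $H_{0,\bullet}\to Y_0$ is a colimit diagram.

The augmentation of $G$ gives a second extension of $H_{0,\bullet}\Rightarrow G_\bullet$, whose source is the colimit diagram $H_{0,\bullet}\to G_0$ and whose target is again $G_\bullet\to C$. By the universal property of the colimit of $H_{0,\bullet}$, the two extensions are equivalent. So the second is cartesian. In degrees $0$ and $-1$, this says that $G_1\to G_0\times_CG_0$ is an equivalence.
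\end{proof}

\begin{proof}[Proof of Theorem~\ref{spans}]
We have shown that $\Span(\X)$ is complete if $\X$ is an $\infty$-topos. The last three steps and (T2) give the converse. Completeness and cocompleteness are equivalent by self-duality.

Finally, let $\X$ be an $\infty$-topos. The homotopy category of $\Span(\X)$ is compact closed and has countable products. If it is additive, then the dimension argument of Corollary~\ref{countable} shows that it is trivial. In that case the scalars $1\leftarrow\emptyset\to1$ and $1\leftarrow1\to1$ are equivalent, so $\emptyset\simeq1$ and $\X$ is trivial.
\end{proof}

\section{Final Remarks}

Compactness is essential in Theorem~\ref{main}. Complete lattices and join-preserving maps form a complete $*$-autonomous category in which addition is idempotent. On the other hand, few limits are used: beyond finite products and coproducts, Proposition~\ref{prop} needs only the equaliser $P$ and the coequaliser $Q$.

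The theorem also restricts the ways in which limits can be adjoined to the standard models. Let $\C$ be a non-trivial compact closed category with finite limits. There is no strong monoidal functor from $\mathrm{Rel}$ to $\C$ that preserves finite products, because $1+1=1$ in $\mathrm{Rel}$. There is no full such functor from the category of matrices of completely positive maps. Indeed, the scalar $-1$ of $\C$ would be the image of a real number $r\ge0$, and the invertible scalar $1+r$ would be sent to $0$.

The step of \S\ref{s-main} that fails for $\infty$-categories is Lemma~\ref{identity}. There a map out of $Q$ involves a homotopy as well as four points, and comparing the points is not enough. Our results settle the question for ordinary categories and for $\infty$-categories in general, but not for the intermediate levels. We do not know whether a compact closed $(n,1)$-category with finite limits must be additive when $2\le n<\infty$.

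\end{document}
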